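# Ordering of the energy levels and sizes of baryons with an anharmonic pair potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three nonrelativistic quarks of equal mass are bound by a pair potential from a class that contains the Coulomb-plus-linear potential at every coupling, the logarithm and the confining powers below the harmonic one. It is proved that the five multiplets which are degenerate in the second oscillator band always lie in the strict order [56,0⁺]′ < [70,0⁺] < [56,2⁺] < [70,2⁺] < [20,1⁺]. This order was known from first-order perturbation theory and from numerical examples. Here it is established for the exact three-body equation. Two of the inequalities are obtained in Cartesian coordinates and two in polar cylindrical coordinates. It is also shown that the lowest natural-parity level rises with the orbital angular momentum $L$, and that for even $L$ it is a 56 whose energy is concave in $L$. Consequences for baryon sizes follow.

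## 1. Introduction

Many calculations of baryon levels start from the harmonic oscillator. De Souza [1] uses three planar oscillators, solved in Cartesian and in polar coordinates. For equal masses this gives a single energy to all the angular momenta of a band. Isgur and Karl [2] and Gromes and Stamatescu [3] added an anharmonic pair force to first order. They found that the five multiplets with two quanta, listed as in the abstract, lie at

$$-\Delta,\qquad -\Delta/2,\qquad -2\Delta/5,\qquad -\Delta/5,\qquad 0$$

relative to the last one. Bowler and Tynemouth [4] included three-body perturbations. Richard and Taxil [5] related the sign of $\Delta$ to the concavity of the potential in $r^2$, and treated nearly hypercentral potentials. Dmitrašinović and Salom [6] carried the hyperspherical analysis further.

All these treatments rely on an expansion or on numerical solutions. Exact ordering theorems exist for two bodies [7], but Richard's recent reviews [8,9] stress their scarcity for three bodies and present the pattern above as a first-order result. The present paper proves the complete order without approximation.

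The Hamiltonian is

$$H=\sum_{i=1}^3\frac{\mathbf p_i^2}{2m_q}+\sum_{i<j}v(r_{ij}),\tag{1}$$

with the centre of mass removed. Call $v(r)=f(r^2)$ *admissible* if

$$(-1)^{j-1}f^{(j)}(\tau)\ge0\qquad(\tau>0,\ j=1,2,\dots),\tag{2}$$

and if, in addition:

- $v(r)\to+\infty$ as $r\to\infty$;
- $v(r)\ge-Cr^{-\delta}$ near the origin, for some $\delta<2$;
- $v$ is not of the form $A+Br^2$.

Examples are $-a/r+br$ with any $a\ge0$ and $b>0$, the powers $r^\mu$ with $0<\mu<2$, and $\log r$. Attractive Coulomb, Yukawa, Gaussian or harmonic terms may be added to any of them.

The labels 56, 70 and 20 denote symmetric, mixed and antisymmetric spatial wavefunctions. Let $E[X,L^P]$ be the lowest energy with symmetry $X$, orbital angular momentum $L$ and parity $P$. Let $E'[56,0^+]$ be the second energy of type $[56,0^+]$.

**Theorem 1.** *For every admissible potential and every quark mass,*

$$E'[56,0^+]<E[70,0^+]<E[56,2^+]<E[70,2^+]<E[20,1^+].\tag{3}$$

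*The first of these levels is nondegenerate and lies below every other excitation of positive parity.*

**Theorem 2.** *For an admissible potential, let $E_L$ be the lowest energy with orbital angular momentum $L$ and natural parity $(-1)^L$. Then $E_L$ is strictly increasing, $E_L=E[56,L^+]$ for even $L$, and*

$$2E_L\ge E_{L-j}+E_{L+j}\qquad(L\ge2,\ 0\le j\le L,\ L-j\text{ even}).\tag{4}$$

Several tools are borrowed. Reading a wavefunction as a matrix and taking its absolute value is the method of Lieb [10] and of Kennedy, Lieb and Shastry [11]. Lieb also used positive definite kernels for ground-state baryon masses [12]. The duplicated variables of Section 2.3 are a standard device for correlation inequalities [13]. The map of Section 3.3 is the classical isometry built from Hardy's averaging operator [14]. Gaussian mixtures like those of Section 3.4 are used for the polaron [15].

## 2. Ordering in Cartesian coordinates

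### 2.1 The potential as a sum of Gaussians

Set $\hbar=m_q=1$ and

$$\rho=\frac{\mathbf r_1-\mathbf r_2}{\sqrt2},\qquad \lambda=\frac{\mathbf r_1+\mathbf r_2-2\mathbf r_3}{\sqrt6},\qquad z=\lambda+i\rho\in\mathbb C^3 .$$

Write $R=|z|^2$, $\sigma=z\cdot z$ and $\omega=e^{2\pi i/3}$. Then $H=-\frac12\nabla^2+V$ on $\mathbb R^6$. The permutations are generated by $z\to\omega z$ and $z\to\bar z$. Up to sign, the pair separations are

$$d_k(z)=\sqrt2\,\mathrm{Im}(\omega^kz),\qquad |d_k|^2=R-\mathrm{Re}(\omega^{2k}\sigma),\qquad k=0,1,2.\tag{5}$$

Any two of the $d_k$ determine $z$ linearly. If $d_k(z')=\pm d_k(z)$ for each $k$, two of the three signs agree, so $z'=\pm z$.

The negative parts of the pair potentials are in the Kato class. The sum of their positive parts tends to infinity and is $O(1+R)$. Hence the spectrum is discrete, the ground state $\psi_0$ is unique and positive, and eigenfunctions decay exponentially [16]. Eigenfunctions are real analytic off the collision set, whose complement is connected. They are therefore **nonzero almost everywhere**.

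By Bernstein's theorem, (2) gives

$$f'(\tau)=\kappa+\int_{(0,\infty)} s\,e^{-s\tau}\,\nu(ds),$$

with $\kappa\ge0$ and a positive measure $\nu$. Since $v$ is not harmonic, $\nu\ne0$. Fix $s_0>0$ in its support.

Let $\nu_\epsilon$ be the restriction of $\nu$ to $[\epsilon,1/\epsilon]$, plus a mass $\kappa/\epsilon$ at $s=\epsilon$. Define $f_\epsilon$ by $f_\epsilon'(\tau)=\int se^{-s\tau}\nu_\epsilon(ds)$ and $f_\epsilon(1)=f(1)$. The corresponding potential is bounded:

$$V_\epsilon=\text{const}-\int W_s\,\nu_\epsilon(ds),\qquad W_s=\sum_{k=0}^2e^{-s|d_k|^2}.\tag{6}$$

The function $f_\epsilon$ lies between $f(1)$ and $f$, and tends to $f$ as $\epsilon\to0$. Dominated convergence in the Feynman–Kac formula gives $e^{-tH_\epsilon}\to e^{-tH}$ strongly.

### 2.2 Wavefunctions as matrices

A *sector* is a closed subspace invariant under the free heat semigroup and every $W_s$. Suppose its elements are identified with the square-integrable families $K(\eta)$ of Hilbert–Schmidt operators on a Hilbert space $\mathfrak h$, with

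$$\langle K,K'\rangle=\int\mathrm{Tr}\,K(\eta)^\dagger K'(\eta)\,d\eta .$$

Let $\mathcal P$ be the cone of families with $K(\eta)\ge0$ almost everywhere. Call the sector *positive* if the free heat semigroup and every $W_s$ preserve $\mathcal P$. Below, "ground state" refers to the sector.

**Lemma 1.** *In a positive sector the following hold.*

*(a) The ground space is invariant under $K\to K^\dagger$. The positive and negative parts $K_\pm$ of a Hermitian ground state belong to it.*

*(b) If $K\in\mathcal P$ is a ground state, then $\ker K(\eta)\subset\ker(W_{s_0}K)(\eta)$ almost everywhere. If moreover $(W_{s_0}K)(\eta)\ge c(\eta)AK(\eta)A$, with $c>0$ and $A$ bounded and self-adjoint, then $A$ commutes with the projection onto $\ker K(\eta)$.*

*(c) If every ground state in $\mathcal P$ is injective for almost every $\eta$, the ground state is unique. It has a nonzero overlap with every nonzero element of $\mathcal P$.*

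*Proof.* By (6), every term of the Dyson series of $e^{-tH_\epsilon}$ preserves $\mathcal P$. Hence $e^{-tH}$ preserves $\mathcal P$, and so it commutes with $K\to K^\dagger$. For Hermitian $K$,

$$\langle|K|,e^{-tH}|K|\rangle-\langle K,e^{-tH}K\rangle=4\langle K_+,e^{-tH}K_-\rangle\ge0 .$$

Since $|K|$ and $K$ have the same norm, (a) follows.

For (b), put $W=\int_{[s_0/2,\,2s_0]}W_s\,\nu(ds)$ and $H'=H+W$. Up to a constant, $H'$ is obtained by deleting part of $\nu$, so $e^{-tH'}$ also preserves $\mathcal P$. If $HK=EK$, Duhamel's formula reads

$$e^{-tE}K=e^{-tH'}K+\int_0^te^{-(t-t')E}e^{-t'H'}WK\,dt' .$$

Let $Q(\eta)$ project onto $\ker K(\eta)$. Take the scalar product with $N=h(\eta)\,QGQ$, where $h>0$ is square integrable and $G$ is a fixed injective positive Hilbert–Schmidt operator. The left side gives zero, and all terms on the right are nonnegative. Letting $t'\to0$ gives $\langle N,WK\rangle=0$.

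The function $s\mapsto\langle N,W_sK\rangle$ is continuous and nonnegative, so it vanishes at $s_0$. Thus $Q(W_{s_0}K)Q=0$, which is the stated inclusion. Under the additional hypothesis, $QAKAQ=0$. Then $A$ preserves $\ker K$ and, being self-adjoint, commutes with $Q$.

For (c), the relation $K_+K_-=0$ forces each Hermitian ground state to be positive definite or negative definite. Two such states cannot be orthogonal. A positive definite family has a positive scalar product with every nonzero element of $\mathcal P$. ∎

The next two subsections use this lemma in the following form.

**Corollary.** *Let $\mathfrak h$ be the odd functions in $L^2(\mathbb R^n)$. Suppose that, for all $K\in\mathcal P$, the inequality in (b) holds for countably many multiplications $A$ by even functions that separate the points of $\mathbb R^n/\pm$. Then the conclusions of (c) hold.*

Indeed, these functions generate the maximal abelian algebra of bounded even multipliers. So $Q(\eta)$ is multiplication by the indicator of a set. The integral kernel of $K(\eta)$ vanishes when one argument lies in that set. An eigenfunction is nonzero almost everywhere, so $Q=0$.

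### 2.3 The levels [56,0⁺]′ and [70,0⁺]

Take two independent copies of the baryon, with coordinates $z,z'$. Section 2.2 applies unchanged, with $W_s(z)+W_s(z')$ in place of $W_s$. Put $a=(z+z')/\sqrt2$ and $b=(z-z')/\sqrt2$. Then

$$\begin{aligned}W_s(z)+W_s(z')&=2\sum_ke^{-s(|d_k(a)|^2+|d_k(b)|^2)/2}\cosh\big(s\,d_k(a)\cdot d_k(b)\big)\\&=2\sum_k\sum_{|l|\text{ even}}\frac{s^{|l|}}{l!}\,A_{kl}(a)A_{kl}(b),\end{aligned}\tag{7}$$

where $l$ is a multi-index and $A_{kl}=d_k^{\,l}e^{-s|d_k|^2/2}$.

Consider the functions $K(a,b)$ that are odd in $a$ and odd in $b$, read as operators on the odd functions of $\mathbb R^6$. The free evolution acts as $K\to TKT$, with $T$ the heat operator, so (7) shows that this sector is positive. The $A_{kl}$ determine each $d_k$ up to sign, so they separate the points of $\mathbb R^6/\pm$. By the Corollary there is a unique normalized ground state $K\in\mathcal P$.

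Complex conjugation preserves $\mathcal P$, so $K$ is real and $K(a,b)=K(b,a)$. The exchange $a\leftrightarrow b$ is the map $z'\to-z'$, while $b\to-b$ is $z\leftrightarrow z'$. Thus $K$ lies in the antisymmetric square of the positive-parity space of one baryon. That whole square is contained in the sector.

Uniqueness now implies that the first positive-parity excitation $\psi_1$ is nondegenerate, and that $K\propto\psi_0\wedge\psi_1$. Rotations and permutations, applied to both copies, preserve $\mathcal P$ and therefore fix $K$. They fix $\psi_0$, so they fix $\psi_1$.

Hence $\psi_1$ is of type $[56,0^+]$. This proves the last sentence of Theorem 1 and the first inequality in (3).

### 2.4 The levels [56,2⁺] and [70,2⁺]

Return to one baryon, with Cartesian components $z_1,z_2,z_3\in\mathbb C$. Consider the functions that are odd in $z_1$ and odd in $z_2$. Read them as integral kernels in $(z_1,z_2)$, with $\eta=z_3$. Here

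$$W_s=\sum_kA_k(z_1)A_k(z_2)A_k(z_3),\qquad A_k(\zeta)=e^{-2s[\mathrm{Im}(\omega^k\zeta)]^2}.\tag{8}$$

The heat kernel in $z_3$ and the factor $A_k(z_3)$ are positive, so the sector is positive. The $A_k$ separate the points of $\mathbb C/\pm$. By the Corollary, the ground state is unique and overlaps with

$$(\lambda_1\lambda_2+\rho_1\rho_2)e^{-R}\in\mathcal P,$$

which is of type $[56,2^+]$.

The projections onto the symmetry types commute with $H$ and preserve the sector. The unique ground state is therefore of type $[56,2^+]$. Every $[70,2^+]$ multiplet also has members in this sector, namely its $xy$ components. This proves the third inequality in (3).

## 3. Ordering in polar cylindrical coordinates

### 3.1 The sectors

Introduce three planar coordinates,

$$u=\frac{z_1+iz_2}{\sqrt2}=re^{i\alpha},\qquad w=\frac{z_1-iz_2}{\sqrt2}=r'e^{i\beta},\qquad z_3=ye^{i\gamma}.$$

The change of variables is orthogonal. One has $R=r^2+r'^2+y^2$, $\sigma=2uw+z_3^2$ and $L_z=-i(\partial_\alpha-\partial_\beta)$.

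Let $\Lambda=\{(m,n)\in\mathbb Z^2:m+n\equiv0\bmod3\}$. For integers $p,q$, let $\mathcal H_{p,q}$ consist of the functions

$$\psi=\sum_{(m,n)\in\Lambda}\psi_{mn}(r,r',y)\,e^{i(m+p)\alpha+i(m+q)\beta+2in\gamma}.\tag{9}$$

These are exactly the functions that have $L_z=p-q$, are even in $z_3$, and satisfy $\psi(\omega z)=\omega^{p+q}\psi(z)$. Let $e(p,q)$ be the lowest energy in $\mathcal H_{p,q}$. Complex conjugation gives $e(-p,-q)=e(p,q)$.

Omitting the constant angular factor, the kinetic energy is

$$\mathcal T_{p,q}[\psi]=\frac12\sum_\Lambda\int\left\{|\nabla\psi_{mn}|^2+\left[\frac{(m+p)^2}{r^2}+\frac{(m+q)^2}{r'^2}+\frac{4n^2}{y^2}\right]|\psi_{mn}|^2\right\}rr'y\,dr\,dr'dy.\tag{10}$$

From (5) and $e^{c\cos\theta}=\sum_m I_m(c)e^{im\theta}$,

$$W_s=3e^{-sR}\sum_\Lambda I_m(2srr')\,I_n(sy^2)\,e^{im(\alpha+\beta)+2in\gamma}.\tag{11}$$

Thus $W_s$ acts on the array $(\psi_{mn})$ by a convolution with strictly positive coefficients. This convolution does not depend on $p,q$.

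**Lemma 2.**

*(a) The ground state of $\mathcal H_{p,q}$ is unique. With a suitable phase, all its components are positive almost everywhere.*

*(b) Put $L=|p-q|$ and $P=(-1)^L$. Then $e(p,q)=E[56,L^P]$ if 3 divides $p+q$, and $e(p,q)=E[70,L^P]$ otherwise.*

*(c) If $p\neq0$, the ground states of $\mathcal H_{p,q}$ and $\mathcal H_{-p,q}$ do not have the same array.*

*Proof.* (a) Apply Lemma 1 with $\mathfrak h=\mathbb C$ and $\eta=(m,n,r,r',y)$. The planar radial heat kernels are positive, so the sector is positive by (11). If one component of a nonnegative ground state vanishes at a point, Lemma 1(b) and (11) make all components vanish there, apart from a null set. Since an eigenfunction is nonzero almost everywhere, Lemma 1(c) applies.

(b) Take $p\ge q$. One of the functions $\sigma^ju^Le^{-R}$, $j=0,1,2$, belongs to $\mathcal H_{p,q}$. It has nonnegative components, angular momentum $L$ and parity $P$. It overlaps with the unique ground state, which therefore has these quantum numbers.

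If 3 does not divide $p+q$, the symmetry is mixed. Otherwise the transposition $(u,w,z_3)\to(\bar w,\bar u,\bar z_3)$ preserves both the sector and the positivity of components, so it fixes the ground state. Conversely, every multiplet of the stated type has a member in $\mathcal H_{p,q}$.

(c) Subtracting the two Schrödinger equations would give $(2mp/r^2-\text{const})\psi_{mn}=0$. For $m\ne0$ this contradicts (a). ∎

In particular,

$$e(1,1)=E[70,0^+],\qquad e(1,-1)=E[56,2^+],\qquad e(\pm2,0)=E[70,2^+].\tag{12}$$

### 3.2 The levels [70,0⁺] and [56,2⁺]

Take the direct sum of the four sectors with $p,q\in\{1,-1\}$. Read its elements as $2\times2$ block operators on $\mathfrak h=L^2(r\,dr)\otimes\mathbb C^2$. The row variable is $(r,p)$, the column variable is $(r',q)$, and $\eta=(m,n,y)$.

Let $T_j$ be the planar radial heat operator with angular index $j$. The free evolution multiplies $K$ on both sides by $\mathrm{diag}(T_{m+1},T_{m-1})$ and applies a positive kernel in $y$. Moreover,

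$$e^{-s(r^2+r'^2)}I_m(2srr')=\sum_{j\ge0}\frac{s^{2j+|m|}}{j!\,(j+|m|)!}\big(r^{2j+|m|}e^{-sr^2}\big)\big(r'^{\,2j+|m|}e^{-sr'^2}\big).$$

Together with (11), this shows that the sector is positive. The term $m=n=j=0$ shows that Lemma 1(b) applies with $A=e^{-s_0r^2}$.

Suppose that $e(1,-1)\le e(1,1)$. Let $B$ be the ground state of $\mathcal H_{1,-1}$, with positive components. Then

$$K=\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix}$$

is a Hermitian ground state of the direct sum. Write the polar decomposition $B(\eta)=U(\eta)D(\eta)$, with $D=(B^\dagger B)^{1/2}$. Then

$$|K|=\begin{pmatrix}(BB^\dagger)^{1/2}&0\\0&D\end{pmatrix},\qquad \operatorname{sgn}K=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix}.$$

By Lemma 1(a), $D$ is a ground state of $\mathcal H_{-1,-1}$. By Lemma 1(b), the support projections of $K_\pm$ commute with $e^{-s_0r^2}$. So does their difference $\operatorname{sgn}K$, and hence so does $U(\eta)$.

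The function $e^{-s_0r^2}$ is injective on $r>0$, so $U(\eta)$ is multiplication by a function of $r$. Since $U(\eta)$ is a partial isometry, this function has modulus 0 or 1. All components of $B$ are positive almost everywhere, and therefore

$$B_{mn}(r,r',y)=|D_{mn}(r,r',y)| .$$

By Lemma 2(a), the right side is the array of the ground state of $\mathcal H_{-1,-1}$. This contradicts Lemma 2(c). Hence $e(1,1)<e(1,-1)$, which is the second inequality in (3).

### 3.3 The levels [70,2⁺] and [20,1⁺]

Let $\psi$ be the normalized $L_z=0$ member of a lowest $[20,1^+]$ multiplet. It will be converted into a trial function for $[70,2^+]$.

The function $\psi$ belongs to $\mathcal H_{0,0}$. As the third component of an axial vector, it is odd under $z_2\to-z_2$, which exchanges $u$ and $w$. Put

$$\xi^2=r^2+r'^2,\qquad x=\frac{r^2-r'^2}{\xi^2}\in(-1,1).$$

Then every $\psi_{mn}$ is odd in $x$. In these variables,

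$$rr'\,dr\,dr'=\tfrac14\xi^3d\xi\,dx,\qquad 2rr'=\xi^2\sqrt{1-x^2}.$$

For a given array $\phi$, the braces in (10), averaged over the sectors $(p,0)$ and $(-p,0)$, become

$$|\partial_\xi\phi|^2+|\partial_y\phi|^2+\frac{4n^2}{y^2}|\phi|^2+\frac4{\xi^2}\left[(1-x^2)|\partial_x\phi|^2+\frac{m^2|\phi|^2}{1-x^2}+\frac{p^2|\phi|^2}{2(1+x)}\right],\tag{13}$$

where the indices $m,n$ on $\phi$ are suppressed.

**First step.** Put $\varphi_{mn}=\operatorname{sgn}(x)\,|\psi_{mn}|$. The norm is unchanged. The kinetic energy does not increase, since $\psi_{mn}$ vanishes at $x=0$. The expectation of $W_s$ does not decrease, since the coefficients in (11) are positive.

**Second step.** Let $i,j$ denote elements of $\Lambda$. At fixed $\xi,y$, define

$$F_i(x)=\int_x^1\varphi_i(x')\,dx',\qquad \chi_i=\varphi_i+\frac{F_i}{1+x}.\tag{14}$$

The function $F_i$ is even and nonnegative. Differentiation gives

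$$\chi_i\chi_j-\varphi_i\varphi_j=-\partial_x\frac{F_iF_j}{1+x}.$$

Hence, for $0<c<1$,

$$\int_{-c}^c(\chi_i\chi_j-\varphi_i\varphi_j)\,dx=\frac{2c}{1-c^2}F_i(c)F_j(c)\ge0.\tag{15}$$

Since $F_i(c)^2\le(1-c)\int_c^1\varphi_i^2$, the right side tends to zero as $c\to1$. The equality in (15) and this limit use only that $\varphi_i$ is odd. So (14) is a linear isometry from the odd functions into $L^2(-1,1)$.

The terms of the energy can now be compared.

(i) The isometry commutes with $\partial_\xi$, $\partial_y$ and functions of $\xi,y$. It preserves the norm, the distribution of $R$, and the integrals of the first three terms of (13).

(ii) At fixed $\xi,y$, each coefficient in (11) is positive, even in $x$ and decreasing in $|x|$. It is thus a positive superposition of indicators of intervals $(-c,c)$ with $c\le1$. By (15), $\langle W_s\rangle_\chi\ge\langle W_s\rangle_\varphi$. The sums converge absolutely, because the coefficients add up to at most 3.

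(iii) The weight $1/(1-x^2)$ is a constant plus a positive superposition of indicators of sets $|x|>c$. By (15) with $i=j$ and the isometry, the $m^2$ term of (13) does not increase.

(iv) From (14), $\partial_x\varphi=\partial_x\chi+\chi/(1+x)$. Squaring gives

$$(1-x^2)(\partial_x\varphi)^2=(1-x^2)(\partial_x\chi)^2+(1-x)\,\partial_x(\chi^2)+\frac{1-x}{1+x}\chi^2 .$$

If $\varphi$ is an odd polynomial, then $\chi$ is a polynomial with $\chi(-1)=0$. Integration by parts yields

$$\int_{-1}^1(1-x^2)(\partial_x\varphi)^2dx=\int_{-1}^1\left[(1-x^2)(\partial_x\chi)^2+\frac{2\chi^2}{1+x}\right]dx.\tag{16}$$

Polynomials are a core for the Legendre form on the left, so (16) extends to all odd $\varphi$ of finite energy. The last term of (16) is exactly the last term in the bracket of (13) for $p=2$.

Combining the two steps,

$$\tfrac12\big(\mathcal T_{2,0}[\chi]+\mathcal T_{-2,0}[\chi]\big)\le\mathcal T_{0,0}[\psi],\qquad\langle V_\epsilon\rangle_\chi\le\langle V_\epsilon\rangle_\psi .$$

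The array $\chi$ thus defines a normalized function in each of $\mathcal H_{2,0}$ and $\mathcal H_{-2,0}$, with finite kinetic energy and finite $\langle R\rangle$. Hardy's inequality and the growth bound on $v$ make each $\langle|v(r_{ij})|\rangle$ finite, so one may let $\epsilon\to0$. The mean energy of these two trial functions is then at most $E[20,1^+]$.

By (12), each has energy at least $E[70,2^+]$. If $E[70,2^+]=E[20,1^+]$, both would be ground states with the same array, contrary to Lemma 2(c). This proves the last inequality in (3) and completes the proof of Theorem 1. ∎

### 3.4 The energy as a function of angular momentum

By Lemma 2, $E_L=\min_{p=0,1,2}e(p,p-L)$. This is the lowest energy among functions that have $L_z=L$ and are even in $z_3$.

**Monotonicity.** Let $\psi$ be a normalized minimizer. The functions $n_1=\bar u/\xi$ and $n_2=w/\xi$ have $L_z=-1$ and satisfy

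$$\sum_a|n_a|^2=1,\qquad\sum_a|\nabla n_a|^2=\frac3{\xi^2},\qquad\sum_a\bar n_a\nabla n_a=\frac{i\,(r'^2\nabla\beta-r^2\nabla\alpha)}{\xi^2}.$$

It follows that

$$\sum_a|\nabla(n_a\psi)|^2=|\nabla\psi|^2+(3-2L)\frac{|\psi|^2}{\xi^2}.$$

The last term is integrable by Hardy's inequality in four dimensions. Using $n_1\psi$ and $n_2\psi$ as trial functions gives

$$E_L-E_{L-1}\ge\big(L-\tfrac32\big)\langle\xi^{-2}\rangle_\psi>0\qquad(L\ge2).\tag{17}$$

Also $E_0<E_1$, because $\psi_0$ is unique.

**Symmetry and concavity.** Put $X=(\lambda_1+i\lambda_2,\ \rho_1+i\rho_2)$, so that $\sqrt2\,u=X_1+iX_2$ and $\sqrt2\,\bar w=X_1-iX_2$. For a homogeneous polynomial $\Pi(X)$ of degree $L$, define

$$Z_\Pi(t)=\langle \Pi e^{-R},\,e^{-tH_\epsilon}\,\Pi e^{-R}\rangle .$$

The Dyson series and (6) express $Z_\Pi$ as a superposition of centred Gaussian expectations of $\overline{\Pi(X)}\,\Pi(X')$, where $X,X'$ refer to the two endpoints. The mixing measure $d\Omega$ is positive and independent of $\Pi$. In each Gaussian the three Cartesian directions are independent and identically distributed.

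Let $C$ be the real $2\times2$ covariance between $(\lambda_1,\rho_1)$ and $(\lambda_1',\rho_1')$. The contractions $\langle X_aX_b\rangle$ and $\langle X'_aX'_b\rangle$ vanish. For real vectors $a,b$, Wick's theorem therefore gives

$$\big\langle\,\overline{(a\cdot X)}^{\,L}(b\cdot X')^L\big\rangle=L!\,(2a^TCb)^L .$$

The powers $(a\cdot X)^L$ span the homogeneous polynomials of degree $L$. Hence

$$Z_\Pi\le c_\Pi M_L,\qquad M_L=\int\|C\|^Ld\Omega .$$

For even $L$, the polynomial $\Pi_L=(u\bar w)^{L/2}$ is a positive multiple of the average of $(a\cdot X)^L$ over unit vectors $a$. The average of $(a^TCb)^L$ over unit $a,b$ is homogeneous in $C$ and positive for $C\ne0$. Thus $Z_{\Pi_L}\ge c_LM_L$ with $c_L>0$.

The Cauchy–Schwarz inequality $M_L^2\le M_{L-j}M_{L+j}$ now gives, for even $L-j$,

$$Z_\Pi(t)^2\le c\,Z_{\Pi_{L-j}}(t)\,Z_{\Pi_{L+j}}(t).$$

The constant $c$ is independent of $t$ and $\epsilon$, so the inequality holds for $H$ itself.

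For $L\ge2$, take $\Pi=u^p\bar w^{L-p}$ with $p=0,1,2$. By Lemma 2, $\Pi e^{-R}$ overlaps with the ground state of $\mathcal H_{p,p-L}$, so $Z_\Pi$ decays at the rate $e(p,p-L)$. Likewise $Z_{\Pi_{L\pm j}}$ decays at the rate $E[56,(L\pm j)^+]$. Letting $t\to\infty$ and minimizing over $p$,

$$2E_L\ge E[56,(L-j)^+]+E[56,(L+j)^+].$$

The case $j=0$ gives $E_L=E[56,L^+]$ for even $L$, and (4) follows. This proves Theorem 2. ∎

## 4. Consequences for baryon sizes

The quantity $R=\frac13\sum_{i<j}r_{ij}^2$ is the mean squared separation of the quarks. Since $\langle\xi^{-2}\rangle\ge1/\langle R\rangle$, Eq. (17) gives, with units restored,

$$\langle R\rangle_L\ \ge\ \frac{(2L-3)\,\hbar^2}{2m_q\,(E_L-E_{L-1})}\qquad(L\ge2).\tag{18}$$

This bounds the size of the lowest natural-parity state by a level spacing, with no fitted spring constant. For the oscillator the exact value has $2L+6$ in place of $2L-3$.

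For $v=Ar^\mu$ with $A>0$ and $0<\mu<2$, the virial theorem gives

$$\Big\langle\frac13\sum_{i<j}r_{ij}^\mu\Big\rangle=\frac{2E}{3A(\mu+2)} .$$

Measured by this moment, the sizes of the five multiplets increase strictly in the order (3). For linear confinement the moment is the mean distance between two quarks.

## 5. On three-body and spin-dependent forces

Both theorems remain true if one adds a hypercentral potential $g(R)$, where $g$ satisfies (2) and $g(R)\ge-CR^{-\delta/2}$ near the origin. This adds terms $e^{-sR}$ to the $W_s$ in (6). They factorize as in (7) and (8), and they are diagonal in (9), so they preserve all the cones used. Their expectations are unchanged in Section 3.3, and they are Gaussian, as Section 3.4 requires.

Unequal masses, the Y-shaped string and spin-dependent forces are not covered. The theorems concern the multiplets before hyperfine and spin-orbit splitting. They do not decide the position of $[56,0^+]'$ relative to $[70,1^-]$.

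## 6. Conclusion

The order of the second band found in first-order perturbation theory is an exact property of the three-quark Schrödinger equation with any admissible potential. For the Coulomb-plus-linear potential it holds at every coupling and every common quark mass, including the Coulomb-dominated regime far from any oscillator.

Some condition on the potential is necessary: the five levels coincide for a harmonic force, and the first-order pattern reverses for a perturbation convex in $r^2$. Along the leading natural-parity trajectory, the equal spacing of the oscillator is replaced by the concavity inequality (4).
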